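\documentclass[aps,prl,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{Landau quantization of hole pockets without antiferromagnetic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electrons on a square lattice coupled to a static, smooth
antiferromagnetic field of fixed length, whose direction is random and has a
finite correlation length $\xi$. We show, to all orders in the coupling and with
a bound on the error, that there is a window of weak magnetic fields $B$ in
which small Fermi pockets remain Landau quantized although the cyclotron orbit
is much larger than $\xi$. The amplitudes of the oscillation harmonics are
averages of an $SU(2)$ Wilson loop. For non-coplanar fluctuations, every
harmonic decays exponentially with the size of the orbit except the second,
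whose amplitude tends to $-1/2$. The density of states of a pocket of area $S$
then approaches $2\rho_0\sin^2(S/B)$, i.e., it is fully modulated at twice the
Onsager frequency. In the limit of small coupling all even harmonics survive, and
we obtain them in closed form. The area of the quantized pockets is set by the
doping $x$ and not by the Luttinger count $1+x$.
\end{abstract}
\maketitle

Whether a metal can have small hole pockets without antiferromagnetic order is
an old question in the theory of underdoped cuprates. Chubukov, Morr and
Shakhnovich (1995) argued that it can. From the second-order self-energy due to
spin fluctuations with a fixed correlation length $\xi$, they found that with
growing coupling the large Fermi surface gives way to four pockets of the
spin-density-wave (SDW) type. Precursors of the SDW bands have since been
obtained by summing diagrams for quasi-static fluctuations (Schmalian, Pines and
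Stojkovi\'c 1999, Sedrakyan and Chubukov 2010, Ye and Chubukov 2023), and by
working in a locally rotated spin frame (Scheurer et al.\ 2018, Bonetti and
Metzner 2022). At the same time, a Fermi liquid which breaks no symmetry must
have a large Fermi surface unless it has topological order (Oshikawa 2000,
Senthil, Sachdev and Vojta 2003). The SDW pockets at finite $\xi$ are therefore
usually regarded as no more than broadened maxima of the spectral function
(Chubukov and Morr 1997).

The standard test of a closed Fermi surface is Landau quantization. Existing
results suggest that precursor pockets fail this test once the cyclotron radius
$R_c$ exceeds $\xi$. Harrison, McDonald and Singleton (2007) concluded that
short-range antiferromagnetism strongly damps quantum oscillations. For a charge
density wave with a smoothly fluctuating phase, Gannot, Ramshaw and Kivelson
(2019) found that all harmonics decay exponentially in $R_c/\xi$. They also
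found an exception: if a commensurate wave is disordered only by sharp
discommensurations, its phase takes discrete values and some higher harmonics
are unaffected. More recently, pocket frequencies without long-range order have
been obtained from a single bosonic mode which stays coherent over the cyclotron
period (Mangeolle and Knolle 2026), and numerically in a theory with
fractionalized spins (Pandey et al.\ 2025).

Here we show that in an isotropic antiferromagnet the pockets pass the test even
for $R_c\gg\xi$, and even though the direction of the local order varies
continuously. We make no expansion in the coupling or in $1/N$. The price is that
the spin field is static. Three of the ideas we use are known. An electron in a
smooth antiferromagnetic texture acquires an $SU(2)$ Berry phase (Cheng and Niu
2012). Spin precession along a closed orbit enters semiclassical formulas through
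the trace of the spin propagator (Bolte and Keppeler 1998, Keppeler and Winkler
2002). An average over $SU(2)$ leaves only a second harmonic, as in a ring
with strong spin-orbit scattering (Meir, Gefen and Entin-Wohlman 1989). What is
new is the controlled formula for the density of states of the disordered
spin-fermion model, the proof that its spin propagator does become uniformly
distributed, and the resulting quantization of pockets in a paramagnet.

The one-electron Hamiltonian is
\begin{equation}
H=\hat\epsilon+g\,(-1)^{r_x+r_y}\,\vec n(r)\cdot\vec\sigma
+B\,\vec h\cdot\vec\sigma .
\label{H}
\end{equation}
We set $\hbar$, the charge and the lattice spacing to one, so that $B$ is the
flux per plaquette. The operator $\hat\epsilon$ is the hopping with Peierls
phases for
$\epsilon_k=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y$, with $tt'\neq0$. The
coupling $g>0$ is arbitrary, and $\vec h$ is any fixed Zeeman vector. We write
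$\vec n(r)=\vec N(r/\xi)$, where $\vec N(y)$ is a random unit vector field on the
plane. We assume that its distribution is translationally invariant, and that
each of its derivatives is bounded by a non-random constant. This distribution
is an input, as the spin susceptibility is in the usual spin-fermion model.
Averages over it are denoted by $\langle\ldots\rangle$. An average taken with
the exact $H$ contains all self-energy and vertex corrections. We will use the
parameter
\[
\Lambda=\frac{1}{B\xi}\geq1 ,
\]
which is proportional to $R_c/\xi$.

The answer is expressed through the SDW bands. With $Q=(\pi,\pi)$ and
$\epsilon^\pm_k=(\epsilon_k\pm\epsilon_{k+Q})/2$, their energies and the weight
of the $k+Q$ component are
\begin{equation}
E_\pm(k)=\epsilon^+_k\pm\sqrt{(\epsilon_k^-)^2+g^2},\qquad
w=\frac12\left(1\mp\frac{\epsilon^-_k}{\sqrt{(\epsilon_k^-)^2+g^2}}\right).
\end{equation}
We assume that the solutions of $E_\pm(k)=\mu$ in the full Brillouin zone are
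contractible closed curves on which $v=\partial_kE_\pm\neq0$. These are the
pockets. We label them by $\alpha$ and denote their areas by $S_\alpha$. In the
variables $X=Br$ and $s=B\times{\rm time}$, a classical orbit is
\begin{equation}
\dot k=v\times\hat z,\qquad X(s)=X(0)+\hat z\times[k(s)-k(0)],
\label{orbit}
\end{equation}
and its period is $T_\alpha=|dS_\alpha/dE|$. To each orbit we assign the $SU(2)$
matrix
\begin{align}
W&={\cal T}\exp\Big[-i\int_0^{T_\alpha}\!ds\;V(k(s),X(s))\Big],\label{W}\\
V&=\Big[\,w\,\vec n\times(v_{k+Q}\cdot\partial_X)\vec n
+(1-2w)\vec h+2w\,(\vec n\cdot\vec h)\,\vec n\,\Big]\cdot\vec\sigma ,
\label{V}
\end{align}
where $v_k=\partial_k\epsilon_k$. The eigenvalues of $W$ are $e^{\pm i\theta}$.

Our first result is that the averaged density of states per site is
\begin{equation}
\rho(E)\simeq\sum_\alpha\frac{T_\alpha}{4\pi^2}
\Big[1+2\sum_{p=1}^\infty(-1)^pR^\alpha_p\cos\frac{pS_\alpha(E)}{B}\Big],
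\qquad
R^\alpha_p=\frac12\langle\tr W^p\rangle=\langle\cos p\theta\rangle ,
\label{dos}
\end{equation}
with $S_\alpha(E)$ linearized around $\mu$. The precise statement is as follows.
Integrate both sides against $\phi((E-\mu)/B)$, where $\phi$ is any Schwartz
function, for example the thermal smearing function at a temperature
proportional to $B$. The two integrals are then of order $B$, and they differ by
at most $CB^2\Lambda^\nu$, where $C$ and $\nu$ do not depend on $B$ or $\Lambda$.
Taking $\nu>1$, we see that for any sufficiently large but finite $\xi$ there is
a window of fields,
\begin{equation}
\xi^{-\nu/(\nu-1)}\ll B\ll\xi^{-1},
\label{window}
\end{equation}
in which (\ref{dos}) is accurate and $R_c\gg\xi$. We have not optimized $\nu$.

To derive (\ref{dos}), we need a rule for multiplying slowly varying operators.
To a smooth matrix function $a(k,X)=\sum_d a_d(X)e^{-ik\cdot d}$, where $d$ runs
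over the lattice, we assign the operator
\[
\langle r|\hat a|r'\rangle=e^{-iB\,r\wedge r'/2}\,a_{r-r'}\big(B(r+r')/2\big),
\]
where $r\wedge r'=r_xr'_y-r_yr'_x$. Its norm is at most
$\sum_d\sup_X\|a_d(X)\|$. Direct multiplication shows that $\hat a\hat c$
corresponds to the function $a\star c$ with coefficients
\[
(a\star c)_\ell(X)=\sum_{d+e=\ell}e^{-iB\,d\wedge e/2}\,
a_d(X+Be/2)\,c_e(X-Bd/2).
\]
Taylor's formula then gives
\begin{equation}
a\star c=ac+\frac{iB}{2}\{a,c\}+O(B^2),\qquad
\{a,c\}=\partial_ka\wedge\partial_kc+\partial_Xa\cdot\partial_kc
-\partial_ka\cdot\partial_Xc .
\label{star}
\end{equation}
The flow generated by $E_\pm$ with this bracket is (\ref{orbit}). The remainder
in (\ref{star}) is bounded by finitely many derivatives of $a$ and $c$, and each
$X$ derivative of $\vec n$ costs a factor $\Lambda$. Accordingly, in this
derivation $O(B^n)$ will denote a number or an operator norm bounded by $CB^n$
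times a fixed power of $\Lambda$, and of $1+|s|$ if a time is present. We write
$\Tr A=\langle\tr A_{00}\rangle$ for the averaged trace per site. It is cyclic
for all operators below, since they are covariant under magnetic translations.

We begin by removing the random field from the leading term of $H$. Reversing
the sign of $g$ amounts to a translation by one site. Hence $2\rho$ is the density
of states of $H(g)\oplus H(-g)$, which we write in the basis where the $g$ term is
off-diagonal. Multiplying the second component by the unitary matrix
$(-1)^{r_x+r_y}\,\vec n\cdot\vec\sigma$ turns both off-diagonal blocks into $g$.
The hopping of the second component becomes that of $\epsilon_{k+Q}$, multiplied by
\[
(\vec n(r)\cdot\vec\sigma)(\vec n(r')\cdot\vec\sigma)
=1-iB\,[\vec n\times(d\cdot\partial_X)\vec n]\cdot\vec\sigma+O(B^2),
\qquad d=r-r' .
\]
The transformed Hamiltonian is therefore $H'=\hat M+B\hat M'+O(B^2)$, where
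\begin{equation}
M=\begin{pmatrix}\epsilon_k&g\\ g&\epsilon_{k+Q}\end{pmatrix},\qquad
M'=\begin{pmatrix}\vec h\cdot\vec\sigma&0\\
0&[\vec n\times(v_{k+Q}\cdot\partial_X)\vec n
+2(\vec n\cdot\vec h)\vec n-\vec h]\cdot\vec\sigma\end{pmatrix}.
\label{M}
\end{equation}

The two bands can be separated by the usual adiabatic method (Panati, Spohn and
Teufel 2003). The matrix $M$ is diagonalized by a smooth real rotation $\Theta_k$
which depends on $k$ only through $\epsilon^-_k$. Brackets between its entries
vanish, so $\hat\Theta$ is within $O(B^2)$ of a unitary operator. By (\ref{star}),
\[
\Theta^T\star(M+BM')\star\Theta=E+B\,(M''+\Theta^TM'\Theta)+O(B^2),
\]
where $E={\rm diag}(E_+,E_-)$. The matrix $M''$ is Hermitian and purely
imaginary, so its diagonal is zero. The diagonal blocks of $\Theta^TM'\Theta$ are
given by (\ref{V}). The interband block $P_{+-}$ of $M''+\Theta^TM'\Theta$ is
removed by the unitary operator $e^{iB\hat G}$, where $G$ is Hermitian and
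off-diagonal with $G_{+-}=iP_{+-}/(E_+-E_-)$. The denominator is at least $2g$.
Thus $H'$ is unitarily equivalent to
\begin{equation}
K=\hat E+B\hat V+O(B^2),
\end{equation}
with $V$ diagonal in the band index. The integral we need is
$\frac12\Tr\phi(Y)$, where $Y=(K-\mu)/B$. We also set $Y_0=(\hat E-\mu)/B$.

The non-random operator $\hat E$ is described by the Onsager rule, and this is
the one result we take from the literature (Helffer and Sj\"ostrand 1990, Colin de
Verdi\`ere 2005, Combescure, Ralston and Robert 1999). Under our assumption on the
pockets, the spectrum of $\hat E$ near $\mu$ consists of Landau levels with
$S_\alpha(E)=2\pi B(l+1/2)+O(B^2)$, where $l$ is an integer. Each level holds
$B/2\pi$ states per site and per spin. The mean value of $\hat c$ in a level is
the time average of $c(k)$ over the orbit, up to $B$ times finitely many
derivatives of $c$. Poisson summation over $l$ then gives, for a scalar function
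$c_s(k)$ which is smooth and rapidly decaying in $s$,
\begin{equation}
\int\! ds\,\Tr[\hat c_s e^{-isY_0}]=\frac{B}{2\pi}\sum_\alpha
\sum_{p=-\infty}^{\infty}(-1)^pe^{\pm ipS_\alpha(\mu)/B}
\int_0^{T_\alpha}\!ds'\,c_{pT_\alpha}(k(s'))+O(B^2).
\label{onsager}
\end{equation}
Here the trace is per spin, and $\pm$ is the sign of $dS_\alpha/dE$. The same
level structure gives $\Tr(1+Y_0^2)^{-1}=O(B)$. Since $Y-Y_0=O(1)$, the identity
$(Y+i)^{-1}=(Y_0+i)^{-1}[1-(Y-Y_0)(Y+i)^{-1}]$ implies that also
\begin{equation}
\Tr(1+Y^2)^{-1}=O(B).
\label{apriori}
\end{equation}

Next we construct the propagator. Let $\zeta(E)$ be a smooth cutoff which equals
one near $\mu$ and is supported where all orbits are regular. In each band,
define $U_s(k,X)$ by
\begin{equation}
i\,(\partial_sU_s+\{U_s,E\})=VU_s,\qquad U_0=\zeta(E(k)).
\label{transport}
\end{equation}
The solution is $\zeta$ times the time-ordered exponential of $V$ along the orbit
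that ends at $(k,X)$. In particular, $U_{pT_\alpha}=W^p$ on a pocket. The
derivatives of $U_s$ grow at most as powers of $\Lambda$ and $|s|$. Indeed, the
flow (\ref{orbit}) is linear in action-angle variables, and each derivative of the
ordered exponential is an integral of derivatives of $V$ between unitary
matrices. Equations (\ref{star}) and (\ref{transport}) give
\[
(i\partial_s-Y)\,\hat U_se^{-isY_0}=D_s\,e^{-isY_0},\qquad
D_s=O(B),\quad\partial_sD_s=O(B).
\]
We write $\phi(x)=\int ds\,\tilde\phi(s)e^{-isx}$ and solve this equation by
variation of constants. The result is
\begin{equation}
\int\! ds\,\tilde\phi(s)\,\hat U_se^{-isY_0}-\phi(Y)\hat U_0
=-i\iint_{ss'>0}\!ds\,ds'\,{\rm sgn}(s)\,\tilde\phi(s+s')\,
e^{-is'Y}D_s\,e^{-isY_0}.
\label{duhamel}
\end{equation}

The right-hand side is $O(B)$ in norm. This is not yet enough, because the trace
we want is itself of order $B$. We therefore substitute
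$e^{-is'Y}=(Y+i)^{-1}(i\partial_{s'}+i)e^{-is'Y}$, do the same for $e^{-isY_0}$,
and integrate by parts once in each variable. Every term, including the boundary
terms, takes the form $(Y+i)^{-1}O(B)\,(Y_0+i)^{-1}$. By the Cauchy-Schwarz
inequality and (\ref{apriori}), its trace is $O(B^2)$. The cutoff can be dropped
with the same accuracy. We have $1-\zeta(E)=c\,(E-\mu)$ with a smooth $c$, so
$1-\hat U_0=B\hat cY+O(B)$, and (\ref{apriori}) gives
$\Tr[\phi(Y)(1-\hat U_0)]=O(B^2)$. Hence
\[
\Tr\phi(Y)=\int ds\,\tilde\phi(s)\,\Tr[\hat U_se^{-isY_0}]+O(B^2).
\]
As $Y_0$ is neither random nor spin dependent, we may replace $U_s$ by
$\langle\tr U_s\rangle$, which does not depend on $X$. At $s=pT_\alpha$ this
equals $2R^\alpha_p$ everywhere on the pocket, because moving the starting point
along the orbit only conjugates $W$. Inserting
$c_s=\tilde\phi(s)\langle\tr U_s\rangle$ into (\ref{onsager}), we obtain
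(\ref{dos}) with the stated error.

Consider now what (\ref{dos}) implies for a large orbit. Let $D^j$ be the spin-$j$
representation of $SU(2)$, and let
$\chi_j=\tr D^j(W)=\sum_{m=-j}^je^{2im\theta}$, with $\chi_{-1/2}=0$. Then
\begin{equation}
R_p=\frac12\,\langle\chi_{p/2}-\chi_{p/2-1}\rangle .
\label{char}
\end{equation}
If the spin is randomized in one revolution, $\langle\chi_j\rangle$ vanishes for
all $j>0$. However, $\chi_0=1$ whatever the disorder, and this term appears at
$p=2$.

We will prove that the randomization takes place as soon as the field has some
independent local freedom to turn in all directions. To be specific, let
$\vec m(y)$ be {\it any} random field of the class defined after (\ref{H}). Place
discs of radius $b$ on the sites $y_l$ of a square lattice with spacing $3b$ and
an independent uniformly random shift. Inside the disc $l$, let $\vec N(y)$ be
$\vec m(y)$ turned through the rotation vector $f(|y-y_l|/b)\,\vec\omega_l$.
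Outside the discs, let $\vec N=\vec m$. The smooth function $f$ equals one near
zero and decreases to zero at one. The vectors $\vec\omega_l$ are bounded,
identically distributed, and independent of each other, of $\vec m$ and of the
shift. Their probability density is bounded below near the origin. These twists
may be arbitrarily weak. We only require that $b$ be smaller than a constant
fixed by the pockets, by $f$ and by $m_1=\sup|\partial_y\vec m|$.

This class contains true paramagnets. If $\vec m$ is rotationally invariant and
has a finite range,\footnote{For an example, put independent uniform unit vectors
on a randomly shifted square grid and join neighbors along great circles. In each
plaquette, contract the boundary loop along great circles to a point chosen
uniformly among those whose antipode is at least a fixed small distance from the
loop. The resulting field has a bounded gradient. Smooth it over a short distance
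and normalize it. Its values at sufficiently distant points are independent and
uniform on the sphere.} and the $\vec\omega_l$ are isotropic, then $\vec N$ is
rotationally invariant and $\langle\vec n(r)\cdot\vec n(r')\rangle$ is exactly
zero beyond a distance of order $\xi$.

Our second result is that for all these ensembles, for every $g>0$ and every
$\vec h$,
\begin{equation}
\Big|R_p+\frac12\,\delta_{p,2}\Big|\leq C_p\,e^{-\kappa_p\Lambda},
\qquad \kappa_p>0 .
\label{haar}
\end{equation}
Since $|R_p|\le1$, the limit $\Lambda\to\infty$ can be taken term by term in the
smeared sum (\ref{dos}). Deep inside the window (\ref{window}), the density of
states thus approaches
\begin{equation}
\rho(E)\simeq\sum_\alpha 2\rho_\alpha\sin^2\frac{S_\alpha(E)}{B},
\qquad \rho_\alpha=\frac{T_\alpha}{4\pi^2}.
\label{main}
\end{equation}
The contribution of each pocket is fully modulated. It vanishes at the Landau
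levels which the ordered state would have for $\vec h=0$, and also halfway
between them. There is no Dingle factor and no spin reduction factor.

To prove (\ref{haar}), we work in the coordinate $y=\Lambda X$. The orbit is
then a simple closed curve of size $\propto\Lambda$, and the first term of $V$ is
$\Lambda[\vec N\times(u\cdot\partial_y)\vec N]\cdot\vec\sigma$ with
$u=wv_{k+Q}$. The important point is that $u$ is not parallel to the orbit. As
$v=(1-w)v_k+wv_{k+Q}$, we have
\begin{equation}
v\wedge u=w(1-w)\,v_k\wedge v_{k+Q}
=16tt'\,w(1-w)\sin k_x\sin k_y\,(\cos k_x-\cos k_y).
\end{equation}
A pocket is an analytic closed curve, so this vanishes at only finitely many of
its points.

Let $F(\beta)=\int dz\,f(\sqrt{\beta^2+z^2})$, and fix a closed interval
${\cal I}\subset(0,1)$ on which $F'\neq0$. The tangent to the orbit takes all
directions. For any $\delta>0$ we can therefore choose a closed arc on which
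$v\wedge u\neq0$ and the slope of the orbit relative to the rows of discs lies
between $\delta/2$ and $\delta$. From one column of discs to the next, this arc
rises by between $3b\delta/2$ and $3b\delta$. We take $\delta$ small compared with
the length of ${\cal I}$. Then, whatever the shift of the lattice, the arc crosses
at least ${\rm const}\times\Lambda$ discs with an impact parameter $b\beta_l$
such that $\beta_l\in{\cal I}$. For large $\Lambda$, the whole orbit meets each of
these discs only once.

Let $A_l(\vec\omega)$ be the spin propagator across one such disc. To first
order, the twist changes $\vec m\times\partial\vec m$ by
$[\vec\omega-\vec m(\vec m\cdot\vec\omega)]\,\partial f+O(m_1|\omega|)$. Within
the disc, $\vec m$ and the untwisted propagator vary by $O(m_1b+1/\Lambda)$, and
$u$ and $v$ vary by $O(1/\Lambda)$. In the integral of $u\cdot\partial_y f$ across
the disc, the component of $u$ along the path drops out, and the transverse
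component gives $F'(\beta_l)$. Hence
\begin{align}
A_l(0)^{-1}A_l(\vec\omega)&=1-i\,(L_l\vec\omega)\cdot\vec\sigma+O(\omega^2),
\nonumber\\
L_l\vec\omega&=\gamma_l\,[\vec\omega-\vec m_l(\vec m_l\cdot\vec\omega)]
+O(m_1b+1/\Lambda)\,|\omega| ,
\end{align}
where $\vec m_l=\vec m(y_l)$ and $|\gamma_l|=|v\wedge u|\,|F'(\beta_l)|/v^2$. The
constants in these error terms do not depend on $\Lambda$. The coefficient
$|\gamma_l|$ has a positive lower bound which does not depend on $b$. For small
$b$ and large $\Lambda$, the matrix $L_l$ therefore has two singular values larger
than some $\gamma>0$, for every configuration of $\vec m$.

Take a unit vector $\psi$ in the representation $D^j$, $j>0$, with generators
$\vec J$. Let an overbar denote the average over the twist in one disc, and let
$\vec\omega$ and $\vec\omega'$ be two independent copies of this twist. Then
\[
1-\big|\overline{D^j(A_l)}\,\psi\big|^2
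=\frac12\,\overline{\big|D^j(A_l(\vec\omega))\psi
-D^j(A_l(\vec\omega'))\psi\big|^2}.
\]
We bound the right-hand side from below by keeping only
$|\omega|,|\omega'|<\eta$. In this region the squared norm equals
$4|[L_l(\vec\omega-\vec\omega')]\cdot\vec J\,\psi|^2+O(\eta^3)$. Let $J_1$ and
$J_2$ be the generators along the two leading singular directions. Since
$J_1^2+J_2^2=j(j+1)-J_3^2\geq j$, integration over the two balls gives at least
$C_1\gamma^2j\,\eta^8-C_2\eta^9$ with $C_1>0$. This is positive for small $\eta$.
Thus $\|\overline{D^j(A_l)}\|\leq e^{-\lambda_j}$, where $\lambda_j>0$ is the
same for all chosen discs and all $\vec m$.

Now fix $\vec m$, the shift, and the twists in all other discs. Then $W$ is a
product of the independent matrices $A_l$, separated by fixed $SU(2)$ matrices.
The average of $D^j(W)$ factorizes, and
$|\langle\chi_j\rangle|\leq(2j+1)\exp(-{\rm const}\times\lambda_j\Lambda)$.
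Together with (\ref{char}), this proves (\ref{haar}).

We turn next to the dependence on the coupling. Let the bare Fermi surface
cross its translate by $Q$ transversally at eight hot spots. For small $g$ there
are then hole pockets around $(\pm\pi/2,\pm\pi/2)$ and electron pockets around
$(\pi,0)$ and $(0,\pi)$. We set $\vec h=0$ and take the limit $g\to0$ in $R_p$ at
fixed $\Lambda$. The twists are not needed for this. A pocket becomes a chain of
arcs with $w=0$ and $w=1$ in turn, joined at $q$ hot spots, where $q=2$ for a hole
pocket and $q=4$ for an electron pocket. The time spent at the corners tends to
zero while $V$ stays bounded, so the corners do not contribute to $W$. On an arc
with $w=0$ we have $V=0$. On an arc with $w=1$ we have
$V=(\vec n\times\dot{\vec n})\cdot\vec\sigma$, and differentiation shows that the
propagator is $(\vec n(s)\cdot\vec\sigma)(\vec n(0)\cdot\vec\sigma)$. Hence
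\begin{equation}
W\to(\vec n_q\cdot\vec\sigma)\cdots(\vec n_1\cdot\vec\sigma),
\end{equation}
where $\vec n_i$ are the fields at the points of Bragg reflection. For a hole
pocket with corners $k_1$ and $k_2$, this gives
$\cos\theta=\vec n_1\cdot\vec n_2$. Its first harmonic is then exactly the spin
correlation function at the separation $\hat z\times(k_2-k_1)/B$.

In a paramagnet of finite range, the $\vec n_i$ are independent and uniform once
$\Lambda$ is large enough. By Schur's lemma, the average of
$D^j(i\vec n\cdot\vec\sigma)$ is $(-1)^j/(2j+1)$ for integer $j$ and zero for
half-integer $j$. Equation (\ref{char}) then gives our third result,
\begin{equation}
R_p=\frac12\Big[(p+1)^{1-q}-(p-1)^{1-q}\Big]\quad(p\ \text{even}),\qquad
R_p=0\quad(p\ \text{odd}).
\label{weak}
\end{equation}
For a hole pocket, the even harmonics are $R_p=-1/(p^2-1)$, so that $R_2=-1/3$.
For an electron pocket, $R_2=-13/27$. The limits $g\to0$ and $\Lambda\to\infty$
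thus do not commute, but the second harmonic survives in either order.

Equation (\ref{dos}) was derived at fixed $g$, and it does not cover the
magnetic breakdown region $g^2\sim Bt^2$, where the large Fermi surface is
restored. For this region we can only apply the standard network rules (Falicov
and Stachowiak 1966). We have no error bound here, and nothing else in the paper
depends on this paragraph. Each hot spot is a junction of size
$B^{-1/2}\ll\xi$, with tunneling probability
$P=\exp(-2\pi g^2/B|v_k\wedge v_{k+Q}|)$, and each reflection carries a factor
$\vec n\cdot\vec\sigma$. The large orbit involves no reflections and has the
amplitude $P^4$. By (\ref{weak}), the second harmonics of the hole and electron
pockets have the amplitudes $-(1-P)^2/3$ and $-13(1-P)^4/27$. In this picture,
increasing $g$ transfers weight continuously from the large Fermi surface to the
doubled pocket frequencies.

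Two features of these results should be noted. First, the electron weight $1-w$
is small on the side of a hole pocket which faces away from the zone center, as
Chubukov et al.\ (1995) found. This weight does not enter (\ref{main}), and the
oscillations measure the whole closed pocket. Second, the survival of the second
harmonic does not require the electron to stay coherent over one revolution. For
the ensembles in (\ref{haar}), the averaged amplitude after one revolution, $R_1$,
is exponentially small. On the second revolution, however, the electron meets the
same spins again. It then acquires $W^2$, whose trace has a nonzero mean over
$SU(2)$. The corresponding mean over $U(1)$ is zero, which is why smooth phase
fluctuations of a charge density wave behave differently.

This also shows the limits of the calculation. The spins must be frozen over two
cyclotron periods, as in a state with glassy short-range order, and the local
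moment must have a fixed length. The window (\ref{window}) requires high Landau
levels, and we do not claim that present experiments on cuprates lie within it.
Nor do our results settle the zero-temperature problem with dynamical spin
fluctuations which Chubukov et al.\ (1995) considered.

It remains to relate the quantized area to the density. The operator $H'$ differs
from $\hat M$ by at most ${\rm const}\times(B+1/\xi)$ in norm. Its number of states
below $\mu$ therefore lies between those of $\hat M$ at two energies shifted from
$\mu$ by this amount. Up to corrections of order $B$, the latter are given by the
occupied areas in the bands $E_\pm$. For an electron density $1-x$ and
$B\leq1/\xi$, we obtain
\begin{equation}
x=\frac{1}{4\pi^2}\Big(\sum_{\rm hole}S_\alpha-\sum_{\rm electron}S_\alpha\Big)
+O(1/\xi).
\end{equation}
When only four hole pockets remain, each has $S=\pi^2x+O(1/\xi)$, while the
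Luttinger count would give a single hole surface of area $2\pi^2(1+x)$. There is
no conflict with Oshikawa's argument, because each frozen configuration breaks
translational symmetry. The oscillation (\ref{main}) of such a pocket has the
frequency of an ordinary orbit which encloses a fraction $x/2$ of the Brillouin
zone. The ordered SDW state gives $x/4$. Its temperature dependence
corresponds to twice the cyclotron mass of the pocket.

\bigskip
\begin{center}{\Large References}\end{center}
\begin{enumerate}
\item J. Bolte and S. Keppeler, Phys. Rev. Lett. {\bf 81}, 1987 (1998).
\item P. M. Bonetti and W. Metzner, Phys. Rev. B {\bf 106}, 205152 (2022).
\item R. Cheng and Q. Niu, Phys. Rev. B {\bf 86}, 245118 (2012).
\item A. V. Chubukov and D. K. Morr, Phys. Rep. {\bf 288}, 355 (1997).
\item A. V. Chubukov, D. K. Morr and K. A. Shakhnovich, {\it Fermi surface
evolution in underdoped cuprates}, arXiv preprint (1995).
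\item Y. Colin de Verdi\`ere, Ann. Henri Poincar\'e {\bf 6}, 925 (2005).
\item M. Combescure, J. Ralston and D. Robert, Commun. Math. Phys. {\bf 202}, 463
(1999).
\item L. M. Falicov and H. Stachowiak, Phys. Rev. {\bf 147}, 505 (1966).
\item Y. Gannot, B. J. Ramshaw and S. A. Kivelson, arXiv:1905.03261 (2019).
\item N. Harrison, R. D. McDonald and J. Singleton, Phys. Rev. Lett. {\bf 99},
206406 (2007).
\item B. Helffer and J. Sj\"ostrand, Ann. Inst. Henri Poincar\'e, Phys. Th\'eor.
{\bf 52}, 303 (1990).
\item S. Keppeler and R. Winkler, Phys. Rev. Lett. {\bf 88}, 046401 (2002).
\item L. Mangeolle and J. Knolle, arXiv:2603.23605 (2026).
\item Y. Meir, Y. Gefen and O. Entin-Wohlman, Phys. Rev. Lett. {\bf 63}, 798
(1989).
\item M. Oshikawa, Phys. Rev. Lett. {\bf 84}, 3370 (2000).
\item G. Panati, H. Spohn and S. Teufel, Commun. Math. Phys. {\bf 242}, 547
(2003).
\item H. Pandey et al., arXiv:2507.05336 (2025).
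\item M. S. Scheurer, S. Chatterjee, W. Wu, M. Ferrero, A. Georges and
S. Sachdev, Proc. Natl. Acad. Sci. USA {\bf 115}, E3665 (2018).
\item J. Schmalian, D. Pines and B. Stojkovi\'c, Phys. Rev. B {\bf 60}, 667
(1999).
\item T. A. Sedrakyan and A. V. Chubukov, Phys. Rev. B {\bf 81}, 174536 (2010).
\item T. Senthil, S. Sachdev and M. Vojta, Phys. Rev. Lett. {\bf 90}, 216403
(2003).
\item M. Ye and A. V. Chubukov, Phys. Rev. B {\bf 108}, L081118 (2023).
\end{enumerate}
\end{document}
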